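\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{{\rm d}}
\newcommand{\GPI}{\Gamma^{\rm PI}}
\newcommand{\Lb}{\bar\Lambda}
\newcommand{\Ord}[1]{{\cal O}(m_b^{-#1})}

\begin{document}

\title{\bf Pauli Interference in the 't~Hooft Model:\\
Exact Width, Higher Power Corrections\\ and Violation of Local Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the Pauli Interference part of the nonleptonic width of a heavy
meson in the 't~Hooft model. The sum of exclusive widths was known to agree
with the OPE up to relative terms of order $1/m_b^2$. For massless $u$ and $d$
quarks and arbitrary $m_b$, $m_c$ we reduce it exactly to a single sum of
wavefunction overlaps. At fixed $m_c$ it agrees with the OPE, without smearing,
through relative order $1/m_b^4$. At order $1/m_b^5$ the only difference is a
square wave of amplitude $\pi^2\beta^4m_c/2m_b^5$. For arbitrary light quark
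masses the smeared width is summed through relative order $1/m_b^3$. It
reproduces the chirality-flipping operator, its derivative correction and a
one-loop term. The leading OPE coefficient is also recovered for two heavy
final quarks. For a massive pion the threshold spikes are found to occur at
every second level only, all with the same sign.

\medskip\noindent
PACS numbers: 12.38.Aw, 12.39.Hg, 11.10.Kk
\end{abstract}

\tableofcontents

\section{Introduction}

The lifetime of a heavy flavor hadron is calculated with quarks and gluons,
although the decays that determine it produce hadrons. The operator product
expansion (OPE) \cite{wilson,vs} connects the two descriptions through a series
in inverse powers of the heavy quark mass. This series misses the oscillating
terms tied to the opening of individual channels. In QCD the spectator effects
responsible for lifetime differences are now being computed to high order
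\cite{qcd}, but such violations of local duality remain out of reach. In the
't~Hooft model \cite{thooft}, which is two-dimensional QCD at $N_c\to\infty$,
both sides can be evaluated \cite{gl,D2}.

Pauli Interference (PI) is a particularly demanding test. Unlike the
spectator-free width or weak annihilation, it does not reduce at large $N_c$
to a semileptonic width or to a vacuum correlator. Its hard core is a colored
$cd$ pair, whose two members end up in different mesons. Bigi and Uraltsev
\cite{BU,BU2} analyzed PI in the model and found the following.

$\bullet$ For light final quarks the smeared hadronic width equals the leading
OPE term $\Gamma_0$, up to relative corrections of order $1/m_b^2$.

$\bullet$ At $m_c=m_u=m_d=0$ the equality is exact, and a single final state
saturates it.

$\bullet$ At $m_c\ne0$, $m_u=m_d=0$ the width jumps at each threshold by an
amount of relative order $1/m_b^5$. The coefficient was estimated up to a factor
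of order unity, and an alternating sign was adopted as an ansatz.

\medskip
All the corrections to $\Gamma_0$ predicted by the OPE for light quarks lie
beyond this accuracy, so none of them was tested. In the present paper we obtain
them from the hadronic sum, together with the first term that the OPE misses.
For $m_u=m_d=0$ the width is given exactly by Eq.~(\ref{exact}) below, and at
fixed $m_c$ it has the expansion
\begin{equation}
\frac{\GPI}{\Gamma_0}=1+\frac{\beta^2m_c^2}{2m_b^4}
+(-1)^N\,\frac{\pi^2\beta^4m_c}{2m_b^5}+\Ord6 .
\label{res1}
\end{equation}
Here $\beta$ is the strong coupling and $N$ labels the highest open channel.
For arbitrary fixed light masses the smeared width is
\begin{equation}
\frac{\GPI}{\Gamma_0}=1-\frac{2m_cm_d}{m_b^2}
\left(1+\frac{4\Lb-2m_u}{m_b}\right)-\frac{2\beta^2m_u}{3m_b^3}+\Ord4 ,
\label{res2}
\end{equation}
with $\Lb=M_B-m_b$. Every term in these equations except the oscillating one is
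reproduced by the OPE.

The statements differ in status. Equation~(\ref{exact}), the overlap
identity of Appendix~1 and the resulting bound on the threshold jumps are exact
consequences of the 't~Hooft equation and of the known formfactors. The large-mass
expansions use, in addition, heavy quark scaling and the semiclassical form of
highly excited states. Their remainders are established by power counting, as is
customary in this model, and not by rigorous inequalities. Throughout,
$\Ord{n}$ allows for powers of $\ln m_b$.

Section~2 expresses the width through the 't~Hooft wavefunctions, and Sect.~3
derives the OPE predictions. Section~4 treats $m_u=m_d=0$, and Sect.~5 general
masses. The relation to earlier work is discussed in Sect.~6, and Sect.~7
concludes. Two appendices contain the overlap identity and the semiclassical
estimates.

\section{The 't Hooft model and the interference width}

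We adopt the weak interaction of Ref.~\cite{BU},
\begin{equation}
{\cal L}_{\rm weak}=-\frac{G}{\sqrt2}\left[a_1(\bar c\gamma_\mu b)(\bar d\gamma^\mu u)
+a_2(\bar d\gamma_\mu b)(\bar c\gamma^\mu u)\right]+{\rm H.c.}
\end{equation}
The decaying meson $B$ is the $b\bar u$ ground state, of mass $M$. It decays into
pairs $D_k\pi_n$, where the index $k$ always refers to $c\bar u$ and $n$ to
$d\bar u$. By $\GPI$ we mean the term of the width proportional to $a_1a_2$. The
limit $N_c\to\infty$ is taken first, at fixed $\beta^2=g_s^2N_c/2\pi$. The symbol
$\Lambda$ stands for $\beta$ and for those quark masses that are held fixed, and
\[
\Delta\equiv m_b^2-m_c^2 .
\]

The mesons made of a quark of mass $m_1$ and an antiquark of mass $m_2$ obey
$H\varphi_k=M_k^2\varphi_k$, with
\begin{equation}
H=\frac{m_1^2}{x}+\frac{m_2^2}{1-x}+V,\qquad
V\varphi(x)=\beta^2\,{\rm P}\!\!\int_0^1\dd x'\,
\frac{\varphi(x)-\varphi(x')}{(x-x')^2}.
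\label{tH}
\end{equation}
The $\varphi_k$ are real, orthonormal and complete, and have parity $-(-1)^k$.
The decay constants are $f_k=\sqrt{N_c/\pi}\,c_k$ with $c_k=\int\varphi_k\,\dd x$.
The parity relation \cite{ccg} reads
\begin{equation}
A_k\equiv m_1\int_0^1\frac{\varphi_k}{x}\,\dd x
=(-1)^km_2\int_0^1\frac{\varphi_k}{1-x}\,\dd x .
\label{par}
\end{equation}
Combining it with the integral of the 't~Hooft equation gives
\begin{equation}
\begin{split}
M_k^2c_k&=\int_0^1\left(\frac{m_1^2}{x}+\frac{m_2^2}{1-x}\right)\varphi_k\,\dd x
=\left(m_1+(-1)^km_2\right)A_k ,\\
(-1)^kM_k^2c_k&=m_1m_2\int_0^1\frac{\varphi_k}{x(1-x)}\,\dd x .
\end{split}
\label{ck}
\end{equation}
In particular, $A_B=M^2c_B/(m_b+m_u)$, with $c_B\propto m_b^{-1/2}$.

Let $p^\pm=p^0\pm p^1$, and let $P$ be the momentum of $B$. We denote by $\omega$
the fraction of $P^+$ carried by $\pi_n$, and by $\omega'$ the fraction of $P^-$
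carried by $D_k$. With the direction of flight chosen so that
$\omega+\omega'<1$,
\begin{equation}
\mu_k\equiv\frac{M_k^2}{M^2}=\omega'(1-\omega),\quad
\mu_n\equiv\frac{M_n^2}{M^2}=\omega(1-\omega'),\quad
\frac{2|\vec p\,|}{M}=1-\omega-\omega' .
\label{kin}
\end{equation}
If $q$ is the momentum of $\pi_n$, the currents have the matrix elements
\begin{align}
\langle n|\bar d\gamma^+u|0\rangle&=f_nq^+, &
\langle n|\bar d\gamma^-u|0\rangle&=-(-1)^nf_nq^-,\nonumber\\
\langle k|\bar c\gamma^+b|B\rangle&=2P^+F_k(\omega), &
\langle k|\bar c\gamma^-b|B\rangle&=\frac{2m_bm_c}{P^+}\,G_k(\omega).
\end{align}
The formfactors are known \cite{einhorn}. We use Eqs.~(27)--(29) of
Ref.~\cite{mpr}, which can be written as
\begin{equation}
\begin{split}
\{F_k,G_k\}={}&\int_\omega^1\dd x\,w(x)\,\varphi_B(x)\,\varphi_k(z)\\
&+\beta^2\int_0^\omega\dd x'\,g(x')\int_\omega^1\dd x\,\varphi_k(z)\,
\frac{\varphi_B(x)-\varphi_B(x')}{(x-x')^2}.
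\end{split}
\label{ff}
\end{equation}
Here $z=(x-\omega)/(1-\omega)$. The weight is $w=1$ for $F_k$ and
$w=1/[x(x-\omega)]$ for $G_k$. The function $g$ solves $(H_t-q^2/\omega)\,g=w$,
where $H_t=m_b^2/x'+m_c^2/(\omega-x')+V$ acts on the interval $(0,\omega)$. We call
the two lines of Eq.~(\ref{ff}) the valence and the $t$-channel terms. At $\omega=0$
one has the plain overlap \cite{D2}
\begin{equation}
F_k(0)=O_k\equiv\int_0^1\varphi_k\varphi_B\,\dd x .
\end{equation}

Contracting the currents gives the $a_1$ amplitude $-(-1)^nf_nM^2\,{\cal F}_{kn}$,
where
\begin{equation}
{\cal F}_{kn}=(1-\omega')F_k(\omega)-(-1)^n\omega\,\frac{m_bm_c}{M^2}\,G_k(\omega).
\end{equation}
The $a_2$ amplitude for the mirror configuration follows from the interchange
$c\leftrightarrow d$, $k\leftrightarrow n$, $\omega\leftrightarrow\omega'$, which
defines $\tilde{\cal F}_{nk}$. Reflecting it back brings in the product of the
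three parities, $-(-1)^{k+n}$. The product of the two amplitudes is therefore
$-f_kf_nM^4{\cal F}_{kn}\tilde{\cal F}_{nk}$. Multiplying by
$2a_1a_2G^2/(8M^2|\vec p\,|)$, we obtain
\begin{equation}
\frac{\GPI}{\Gamma_0}=\frac1{c_B^2}\sum_{M_k+M_n<M}
\frac{c_kc_n\,{\cal F}_{kn}\tilde{\cal F}_{nk}}{1-\omega-\omega'},
\qquad \Gamma_0=-2a_1a_2\,\frac{G^2}{4}\,f_B^2M .
\label{master}
\end{equation}

\section{Pauli Interference in the OPE}

The tree-level four-quark operator is given in Sect.~4 of Ref.~\cite{BU}. Its
expectation value factorizes at large $N_c$. If $Q$ is the momentum flowing
through the $cd$ loop, the result is
\begin{equation}
\frac{\GPI_{\rm tree}}{\Gamma_0}=
\frac{Q^2-m_c^2-m_d^2-2m_cm_dM^2/(m_b+m_u)^2}
{\sqrt{\left(Q^2-(m_c+m_d)^2\right)\left(Q^2-(m_c-m_d)^2\right)}}\, .
\label{tree}
\end{equation}
To leading order $Q^2=m_b^2$.

For light quarks the chirality-conserving part of Eq.~(\ref{tree}) is
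$1+{\cal O}(m_c^2m_d^2/Q^4)$. Operators with derivatives or gluon fields do not
change this. Indeed, let $y$ be the separation of the weak vertices. Through second
order in the masses, the product of the two propagators consists of $1/y^2$ and
$m^2\ln y^2$, each multiplied by a power series in $y^\pm$. Only the term $1/y^2$
itself has a discontinuity at $Q^2>0$.

The chirality-flipping part does depend on $Q$. This momentum equals $P$ minus the
momenta of the two antiquarks. By the heavy quark equation of motion each of these
carries the energy $\Lb$, so that $Q^2=(m_b-\Lb)^2+{\cal O}(\Lambda^2)$. Hence
\begin{equation}
\frac{\GPI_{\rm tree}}{\Gamma_0}=1-\frac{2m_cm_d}{m_b^2}
\left(1+\frac{4\Lb-2m_u}{m_b}\right)+\Ord4 .
\label{tree2}
\end{equation}

We now turn to the radiative correction. At large $N_c$ the forward amplitude is a
product of two quark loops which no gluon connects, one containing $c$ and the
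other $d$. For $m_u=m_d=0$ both chiral components of $\bar d\gamma_\mu u$ are
conserved. The $d$ loop is then fixed by the Ward identity: it is a pole in
$y^\pm$ with residue $\langle B|\bar b\gamma_\mu u|0\rangle$, and it receives no
corrections. The same holds for the $c$ loop at $m_u=m_c=0$. Every correction thus
carries a light mass. For the terms linear in the masses, and for all terms when
$m_u=m_d=0$, we may correct one loop and use the massless form of the other.

The massless loop acts as a massless particle. We can let it carry $q^+=0$,
where the weak vertex is not renormalized \cite{D2}. The remaining factor is
$\langle1|\theta(M^2-H)|b\bar u\rangle$, with $H$ the $c\bar u$ Hamiltonian and
$\langle 1|$ the constant function. To find the Wilson coefficient we evaluate it
to first order in $V$ for free on-shell quarks, giving $b$ the fraction $x_0$. Put
$H_q(x)=m_q^2/x+m_u^2/(1-x)$, so that $M^2=H_b(x_0)$. After the matrix element of
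the local operator is divided out, the relative correction is
\begin{equation}
C=\beta^2\!\!\int\limits_{H_c(x)>M^2}\!\!\frac{\dd x}{(x-x_0)^2}
\left[\frac1{H_c(x)-H_c(x_0)}-\frac1{H_b(x)-H_b(x_0)}\right].
\label{loop}
\end{equation}
The two terms describe the gluon exchange of the spectator with $c$ and with $b$.

At $m_u=0$ the integration region is $x<m_c^2/M^2$, and
$H_q(x)-H_q(x_0)=m_q^2(x_0-x)/xx_0$. The integral gives
$\beta^2\Delta\,m_c^2/[2m_b^2(M^2x_0-m_c^2)^2]$. Since $M^2x_0=m_b^2$, the
spectator momentum drops out, and there is no $1/m_b$ correction to this term.
Thus
\begin{equation}
\frac{\GPI_{\rm OPE}}{\Gamma_0}=1+\frac{\beta^2m_c^2}{2m_b^2\Delta}+\dots
\qquad(m_u=m_d=0).
\label{ope1}
\end{equation}
Further corrections carry $m_c^2$ or $m_c\bar cc$. The former need a second loop or
a field strength. The latter need a hard loop to have a discontinuity, and start
with $\beta^4m_c\langle\bar cc\rangle/m_b^6$. At fixed $m_c$ the dots in
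Eq.~(\ref{ope1}) are therefore $\Ord6$.

At $m_u\ne0$ there is a second region, $1-x<m_u^2/M^2$. There the bracket in
Eq.~(\ref{loop}) equals $-\Delta(1-x_0)(1-x)^2/m_u^4$, which gives
$C=-\beta^2m_u^2/[3m_b^4(1-x_0)]$. The factor $m_u/(1-x_0)$ flips the chirality of
the spectator, and its matrix element is $A_B/c_B\simeq m_b$. Each of the two loops
then contributes
\begin{equation}
C=-\frac{\beta^2m_u}{3m_b^3}+\Ord4 .
\label{ope2}
\end{equation}
Equations~(\ref{tree2}) and (\ref{ope2}) add up to the right-hand side of
Eq.~(\ref{res2}).

\section{Exact width at $m_u=m_d=0$}

For massless $u$ and $d$ only the lowest $d\bar u$ state has $c_n\ne0$. It is the
massless pion, with $\varphi_0=1$. Hence $\omega=0$, $\omega'=\mu_k$, and
${\cal F}_{k0}=(1-\omega')O_k$.

The second amplitude requires the $B\to\pi$ formfactors at $q^2=M_k^2=\omega'M^2$.
In the chiral limit they are given by a single pole, with $f_+=-f_-$, for any $m_b$
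\cite{gm}. The minus component of the current is $P^-(f_++f_-)$, so the $G$ term is
absent. The plus component can be read off from Eq.~(\ref{ff}), now with $d$ in
place of $c$. For $x'<\omega'$ the equation for $\varphi_B$ takes the form
\begin{equation}
(H_t-M^2)\,\varphi_B(x')=\beta^2\int_{\omega'}^1\dd x\,
\frac{\varphi_B(x)-\varphi_B(x')}{(x-x')^2}.
\end{equation}
The right-hand side is just the inner integral in Eq.~(\ref{ff}), while
$(H_t-M^2)g=1$. The $t$-channel term is therefore $\int_0^{\omega'}\varphi_B\,\dd x$.
It completes the valence term $\int_{\omega'}^1\varphi_B\,\dd x$ to $c_B$, so
$\tilde{\cal F}_{0k}=c_B$ for every $k$.

The factor $1-\omega'$ cancels against the phase space in Eq.~(\ref{master}). Using
completeness, $\sum_kc_kO_k=c_B$, we arrive at
\begin{equation}
\frac{\GPI}{\Gamma_0}=\frac1{c_B}\sum_{M_k<M}c_kO_k
=1-\frac1{c_B}\sum_{M_k>M}c_kO_k .
\label{exact}
\end{equation}
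This holds for all $m_b>m_c$. The entire deviation from the leading OPE term is the
part of a completeness sum that falls on closed channels. At $m_c=0$ only $c_0$ is
nonzero, and the exact result of Ref.~\cite{BU} is recovered.

The overlaps with the closed channels are small because of strong cancellations.
Appendix~1 takes care of these algebraically. With
\begin{equation}
\sigma=M_k^2-M^2,\quad E_k=\Delta+\sigma,\quad
S_k=m_b^2M_k^2-m_c^2M^2,\quad h(x)=\frac1{\Delta+\sigma x},
\label{defs}
\end{equation}
the result is the identity
\begin{equation}
O_k=\beta^2\Delta\,A_k\left[(-1)^k\frac{A_B}{E_k^3}
-\frac{m_cM_k^2}{S_k}\int_0^1h^2\varphi_B\,\dd x\right]+R_k+R_k' .
\label{Ok}
\end{equation}
The remainders are given in Eqs.~(\ref{R}) and (\ref{Rp}). At threshold, $\sigma=0$,
one has $R_k'=0$ and $|R_k|\le\pi^2\beta^4/\Delta^2$.

As $M$ crosses $M_k$, the ratio (\ref{exact}) jumps by $\delta_k=c_kO_k/c_B$. With
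$c_k=m_cA_k/M_k^2$ and $A_B=M^2c_B/m_b$ we find, for any masses,
\begin{equation}
\left|\,\delta_k-\frac{\beta^2m_cA_k^2}{M^2\Delta^2}
\left((-1)^k\frac{M^2}{m_b}-m_c\right)\right|
\le\frac{\pi^2\beta^4m_c|A_k|}{M^2\Delta^2\,|c_B|}\, .
\label{jump}
\end{equation}
The bound is smaller than the main term by a factor of order $m_b^{-1/2}$. For high
levels (Appendix~2)
\begin{equation}
A_k^2\simeq\frac{\dd M_k^2}{\dd k}\simeq\frac{\pi^2\beta^2}{1-m_c^2/M_k^2}\, ,
\label{wkb}
\end{equation}
and therefore
\begin{equation}
\delta_k\simeq\frac{\pi^2\beta^4m_c}{\Delta^3}\left((-1)^km_b-m_c\right).
\label{jump2}
\end{equation}
No parameter of the $B$ wavefunction is left in this ratio.

It remains to sum over the closed channels. Integrating the equation for
$\varphi_B$ with the weight $x$ gives
\[
M^2\int_0^1x\varphi_B\,\dd x=m_b^2c_B+\beta^2\int_0^1\varphi_B\ln\frac{x}{1-x}\,\dd x .
\]
Thus $\varphi_B$ is centered at $x=m_b^2/M^2$ up to $\Ord2$, and its variance is
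$\Ord2$ as well. At that point $h=M^2/S_k$. Hence
$\int h^2\varphi_B\,\dd x=c_BM^4/S_k^2$ with relative accuracy $\Ord2$, and
\begin{equation}
\frac{c_kO_k}{c_B}\simeq\beta^2\Delta\,m_cA_k^2
\left[\frac{(-1)^kM^2}{m_bM_k^2E_k^3}-\frac{m_cM^4}{S_k^3}\right].
\label{term}
\end{equation}

Let $M_N<M<M_{N+1}$ and $\xi=(M^2-M_N^2)/(M_{N+1}^2-M_N^2)$. The first term of
Eq.~(\ref{term}) alternates with a slowly varying modulus, so its sum over $k>N$
is half of its value at $k=N+1$. By Eq.~(\ref{wkb}), the sum of the second term is
an integral over $s=M_k^2$,
\[
\int_{M^2}^\infty\frac{M^4\,\dd s}{(m_b^2s-m_c^2M^2)^3}=\frac1{2m_b^2\Delta^2}\, ,
\]
plus the Euler--Maclaurin end term proportional to $\xi-\frac12$. Altogether,
\begin{equation}
\frac{\GPI}{\Gamma_0}=1+\frac{\beta^2m_c^2}{2m_b^2\Delta}
+\frac{\pi^2\beta^4m_c}{2\Delta^3}\left[(-1)^Nm_b+(2\xi-1)\,m_c\right]+\dots
\label{full}
\end{equation}
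The smooth term is exactly the OPE correction (\ref{ope1}). The last term, a square
wave plus a sawtooth, has zero average and is absent from the OPE.

The omitted terms, including those due to $R_k$ and $R_k'$, are estimated in
Appendix~2. At fixed $m_c$ they are $\Ord6$, which gives Eq.~(\ref{res1}). At fixed
$m_c/m_b$ they are $\Ord4$ but smooth to that order. Equation~(\ref{full}) then
still gives the leading correction and the leading oscillation, the latter now of
relative order $1/m_b^4$.

\section{Arbitrary quark masses}

\subsection{Light final quarks: the width through $1/m_b^3$}

For $m_\pi\ne0$ the width has integrable spikes at the thresholds, so we average it
over an interval of $m_b$ of order $\Lambda$. Three estimates control the errors.

(a) For $E_k\gg m_b\Lambda$ and $M_k\lesssim M$, Appendix~1 gives
\begin{equation}
O_k\simeq(-1)^k\beta^2\Delta\,A_kA_B/E_k^3,\qquad A_k^2\simeq\pi^2\beta^2 .
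\label{env}
\end{equation}
The states with $\mu_k>\mu$ thus have the absolute weight
$\sum|c_kO_k|/c_B\lesssim(\Lambda/m_b\mu)^3$. With these weights the mean of
$\mu_k^j$ is $\Ord{j}$ for $j\le3$. The states with $\mu_k\gtrsim1$, which we call
the tail, weigh $\Ord3$. A nonzero $\omega$ in the valence term amounts to
rescaling the heavy mass to $(1-\omega)m_b$ (Ref.~\cite{BU}, Appendix~2). The same
estimates therefore hold for $F_k(\omega)$, $G_k(\omega)$ and their derivatives.

(b) Away from its peak at $x\simeq1$ the initial wavefunction is
$\varphi_B\simeq\beta^2c_Bx/[m_b^2(1-x)^3]$, and at small $\omega$ one has
$g\simeq x'w/m_b^2$. This hard part of $\varphi_B$ and the $t$-channel terms change
the sums of $F$ by a relative amount $\beta^2\omega^2/m_b^2$, and the sums of $G$ by
$\beta^2/m_b^2$. On average $\omega\sim\Lambda/m_b$, and the $G$ terms are
themselves $\Ord2$. Both effects are thus $\Ord4$. We keep only the valence terms,
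and take the integrals of $\varphi_B$ below over the peak.

(c) These estimates weaken when the lighter meson is slow, that is, when $1-\omega$
or $1-\omega'$ is of order $\Lambda/m_b$. Its formfactors are then those of the
static limit, and the smeared summand retains its order of magnitude. This region is
a fraction $\Lambda/m_b$ of the tail, so it contributes $\Ord4$.

\medskip
Consider first the $FF$ part of Eq.~(\ref{master}). It is
$c_B^{-2}\sum c_kc_n\Phi_{kn}(\mu_k,\mu_n)$ with
\begin{equation}
\Phi_{kn}(a,b)=J\,F_k(\omega)F_n(\omega'),\qquad
J=\frac{(1-\omega)(1-\omega')}{1-\omega-\omega'}\, ,
\end{equation}
where $\omega'=a/(1-\omega)$ and $\omega=b/(1-\omega')$. We set $\Phi_{kn}=0$ outside
the physical region, sum over all $k$ and $n$, and write
\begin{equation}
\Phi_{kn}(a,b)=\Phi_{kn}(a,0)+\Phi_{kn}(0,b)-\Phi_{kn}(0,0)+\Xi_{kn}(a,b).
\label{split}
\end{equation}
Here $\Phi_{kn}(a,0)=O_kF_n(a)\,\theta(1-a)$. Completeness gives
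$\sum_nc_nF_n(a)=\int_a^1\varphi_B\,\dd x\simeq c_B$. The first three terms of
Eq.~(\ref{split}) therefore sum to $c_B^2-c_B(t_c+t_d)$, where
\[
t_c=\sum_{M_k>M}c_kO_k ,\qquad t_d=\sum_{M_n>M}c_nO_n .
\]
By Eqs.~(\ref{ck}) and (\ref{env}), $c_kO_k\propto m_u+(-1)^km_c$. The alternating
part is $\Ord5$, as in Sect.~4. The other part gives
\begin{equation}
\frac{t_c}{c_B}\simeq\frac{t_d}{c_B}\simeq
\beta^2m_um_b^3\int_{m_b^2}^\infty\frac{\dd s}{s^4}=\frac{\beta^2m_u}{3m_b^3}\, .
\label{tail}
\end{equation}

The mixed difference $\Xi_{kn}$ vanishes when $a$ or $b$ does. When one meson belongs
to the tail, the other therefore supplies an extra factor $\Lambda/m_b$, and the
contribution is $\Ord4$. For small $a$ and $b$ we need the Taylor series. The factor
$J$ is precisely the Jacobian in the Lagrange--Good inversion formula \cite{good},
which gives
\begin{equation}
\Phi_{kn}=\sum_{i,j\ge0}\frac{a^ib^j}{i!\,j!}\;
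\partial_\omega^{\,j}\frac{F_k(\omega)}{(1-\omega)^i}\;
\partial_{\omega'}^{\,i}\frac{F_n(\omega')}{(1-\omega')^j}
\,\bigg|_{\omega=\omega'=0}.
\label{good}
\end{equation}
The sums over $k$ and $n$ now factorize term by term, and $\Xi_{kn}$ consists of the
terms with $i,j\ge1$. The remainder beyond $i+j=3$ is $\Ord4$ by (a). Each of the
terms $(i,j)=(1,1),(1,2),(2,1)$ contains a derivative of
\begin{equation}
\sum_k\frac{c_k\mu_kF_k(\omega)}{1-\omega}
=\frac1{M^2}\int_\omega^1\left(\frac{m_c^2}{x-\omega}+\frac{m_u^2}{1-x}\right)
\varphi_B\,\dd x ,
\label{S1}
\end{equation}
or of its $d$ counterpart; here Eq.~(\ref{ck}) was used. The second term in the
integrand produces the ${\cal O}(1/m_b)$ part of this sum, but it does not depend on
$\omega$. The derivatives of Eq.~(\ref{S1}) are thus only of order $c_Bm_c^2/m_b^2$.
The other factor in each term is either another such derivative or a second moment,
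and is also $\Ord2$. So $\Xi_{kn}$ contributes $\Ord4$ in all, and the $FF$ part is
\begin{equation}
1-\frac{2\beta^2m_u}{3m_b^3}+\Ord4 .
\label{FF}
\end{equation}

The $FG$ part of Eq.~(\ref{master}) is
\begin{equation}
X=-\frac{m_bm_d}{M^2c_B^2}\sum_{k,n}J\,
\frac{(-1)^kc_k\mu_kF_k(\omega)}{(1-\omega)^2}\;c_nG_n(\omega') ,
\end{equation}
and the $GF$ part follows from $c\leftrightarrow d$. By (a), it suffices to expand the
formfactors to first order in $\omega\simeq\mu_n$ and $\omega'\simeq\mu_k$, with
$J=1$. This gives
\begin{equation}
X=-\frac{m_bm_d}{M^2c_B^2}\left[U(0)T(0)+U'(0)\,T_1+U_1\,T'(0)\right]+\Ord4 .
\label{X}
\end{equation}
The four sums are evaluated by completeness and Eq.~(\ref{ck}). In the last of them
we also use $H\varphi_B=(M^2-\Delta/x)\varphi_B$, with $H$ the $c\bar u$ Hamiltonian:
\begin{align}
U(\omega)&=\sum_k\frac{(-1)^kc_k\mu_kF_k(\omega)}{(1-\omega)^2}
=\frac{m_cm_u}{M^2}\int\frac{\varphi_B\,\dd x}{(x-\omega)(1-x)}\, ,\nonumber\\
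T(\omega)&=\sum_nc_nG_n(\omega)=\int\frac{\varphi_B\,\dd x}{x(x-\omega)}\, ,\nonumber\\
T_1&=\sum_nc_n\mu_nG_n(0)=\frac1{M^2}\int
\left(\frac{m_d^2}{x}+\frac{m_u^2}{1-x}\right)\frac{\varphi_B}{x^2}\,\dd x\, ,
\label{UT}\\
U_1&=\sum_k(-1)^kc_k\mu_k^2O_k=\frac{m_cm_u}{M^4}\int
\left(M^2-\frac\Delta x\right)\frac{\varphi_B\,\dd x}{x(1-x)}\, .\nonumber
\end{align}
Equation~(\ref{ck}) applied to $B$ gives
$m_u\int\varphi_B\,\dd x/[x(1-x)]=M^2c_B/m_b$. It also gives
$\int\varphi_B\,\dd x/x\simeq c_B(1+\eta)$, where $\eta=(2\Lb-m_u)/m_b$. To the
required accuracy,
\begin{align}
U(0)&=\frac{m_c}{m_b}\,c_B, & U'(0)&=U(0), & U_1&=\eta\,U(0),\nonumber\\
T(0)&=(1+2\eta)\,c_B, & T'(0)&=c_B, & T_1&=\frac{m_u}{m_b}\,c_B .
\end{align}
Consequently
\begin{equation}
X=-\frac{m_cm_d}{M^2}\left(1+3\eta+\frac{m_u}{m_b}\right)
=-\frac{m_cm_d}{m_b^2}\left(1+\frac{4\Lb-2m_u}{m_b}\right)+\Ord4 .
\end{equation}
The $GF$ part is equal to $X$. The $GG$ part carries the factor
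$\omega\omega'm_cm_d/m_b^2$ and is $\Ord4$. Adding $2X$ to Eq.~(\ref{FF}) yields
Eq.~(\ref{res2}), in agreement with the OPE results (\ref{tree2}) and (\ref{ope2}).

\subsection{Heavy final quarks}

The same sum rules give the leading term at fixed $m_c/m_b$ and $m_d/m_b$, with
$m_c+m_d<m_b$. The relevant states now have $M_k^2=m_c^2+{\cal O}(m_b\Lambda)$ and
$M_n^2=m_d^2+{\cal O}(m_b\Lambda)$. The fractions $\omega$ and $\omega'$ can thus be
frozen at their partonic values, and the $t$-channel terms are again of relative
order $\beta^2/m_b^2$. From Eq.~(\ref{UT}),
\begin{equation}
\begin{split}
\sum_kc_kF_k&=(1-\omega)\sum_kc_kG_k=c_B,\\
\sum_k(-1)^kc_kF_k&=(1-\omega)\sum_k(-1)^kc_kG_k=(1-\omega)\frac{m_b}{m_c}\,c_B ,
\end{split}
\end{equation}
and likewise for the sums over $n$. Up to relative terms $\Lambda/m_b$,
Eq.~(\ref{master}) becomes
\begin{equation}
\frac{\GPI}{\Gamma_0}=\frac{(1-\omega)(1-\omega')+\omega\omega'-2m_cm_d/m_b^2}
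{1-\omega-\omega'}
=\sqrt{\frac{m_b^2-(m_c+m_d)^2}{m_b^2-(m_c-m_d)^2}}\, .
\end{equation}
This is Eq.~(\ref{tree}) at $Q^2=m_b^2$, with its full dependence on the masses.

\subsection{Threshold spikes}

At $\vec p=0$ parity relates the two components of the transition current:
$m_bm_cG_k/M^2=(-1)^kF_k$. Since $\omega=1-\omega'$ there,
\[
{\cal F}_{kn}=\left[1-(-1)^{k+n}\right]\omega F_k(\omega),
\]
and similarly for $\tilde{\cal F}_{nk}$. A $1/|\vec p\,|$ spike therefore occurs only
for odd $k+n$. For the pion, $n=0$, we have $\omega=m_\pi/M$, and $F_k(\omega)$ is
given by Eq.~(\ref{env}) up to relative terms $\Lambda/m_b$. For light quarks and odd
$k$ the partial width near threshold is then
\begin{equation}
\frac{\GPI_{k0}}{\Gamma_0}\simeq-\frac{2m_\pi}{|\vec p\,|}\;\frac{c_\pi F_\pi}{c_B}\;
\frac{\pi^2\beta^4(m_c-m_u)}{m_b^5}\, ,
\label{spike}
\end{equation}
where $F_\pi$ is the $B\to\pi$ formfactor $F_{n=0}$ at zero recoil. All these spikes
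have the same sign.

\section{Comments on the literature}

The jumps (\ref{jump2}) confirm both the power of $m_b$ and the alternation proposed
in Refs.~\cite{BU,BU2} for a massless pion. The undetermined constant in the ansatz
of Ref.~\cite{BU} has the magnitude $\frac{\pi^2}{2}f_B\sqrt{M/\beta}$. It is fixed
by the same decay constant that enters the OPE.

For a massive pion those papers proposed a spike of alternating sign at every level
(Eq.~(24) of Ref.~\cite{BU2}). Equation~(\ref{spike}) has the same scaling with the
masses, but not the same pattern. The even levels open in a $P$ wave and have no
spike.

The main tool of Appendix~1, the finite-rank commutator of the Hamiltonian with the
Hilbert transform, goes back to Ref.~\cite{ccg}. Burkardt and Uraltsev \cite{burk}
used it in the static limit to express the small velocity amplitudes through decay
constants. Our identity extends their argument to two different finite masses, and
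their result provides a check. Take $m_b\simeq m_c\gg m_b-m_c$ and an odd level at
threshold, with excitation energy $\epsilon=m_b-m_c$. Equation~(\ref{Ok}) then gives
$O_k=\tau_k\,\epsilon/m_b$ with $\tau_k=-\beta^2m_bc_kc_B/2\epsilon^3$, which is their
Eq.~(50).

Later studies of duality in this model include the numerical analysis of
semileptonic widths \cite{lu} and the analysis of their moments \cite{mpr}. PI was
included in a numerical comparison of lifetime ratios by Umeeda \cite{umeeda}. We are
not aware of an analytic summation of PI beyond the accuracy of Refs.~\cite{BU,BU2}.
Grinstein \cite{grin} argued that nonleptonic widths may contain oscillations of
relative order $1/m_b$ which disappear only on averaging. Equation~(\ref{res1})
excludes this for the interference term at $m_u=m_d=0$. It does not bear on the
spectator-free width with massive quarks, which was the subject of that work.

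\section{Conclusions}

We have summed the exclusive interference widths in the 't~Hooft model to orders at
which the OPE makes nontrivial predictions, and found agreement in each case. For
arbitrary light masses the comparison now extends two orders further than before. It
covers an operator of different chirality, a derivative correction and a radiative
correction.

With massless $u$ and $d$ the width is known exactly, and at fixed $m_c$ the
comparison extends to the order at which the OPE fails. The failure is a square wave
with a calculable amplitude, linear in $m_c$. It lies only one power of $1/m_b$ below
the first OPE correction. For $m_b=10\beta$ and $m_c=3\beta$, values which mimic
beauty and charm \cite{lu}, the smooth term in Eq.~(\ref{full}) is
$5\times10^{-4}$ and the amplitude of the square wave is $2\times10^{-4}$. The
leading OPE term is thus very accurate, while its first correction is already
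comparable to the violation of duality.

The exact formula relies on the conservation of both chiral currents in two
dimensions and on the absence of meson widths at large $N_c$. Its numerical
consequences should therefore not be carried over to actual QCD.

\section*{Appendices}
\addcontentsline{toc}{section}{Appendices}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{A\arabic{subsection}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection{An identity for the overlaps}

Let $H$ be the $c\bar u$ Hamiltonian, at first with $m_u>0$. Define
$K\varphi(x)={\rm P}\!\int_0^1\dd x'\,\varphi(x')/(x'-x)$, an operator of norm $\pi$ on
$L^2(0,1)$. We write $\langle k|f\rangle=\int\varphi_kf\,\dd x$. The commutator of $K$
with $H$ has rank two \cite{ccg} (see Eq.~(9) of Ref.~\cite{burk}):
\begin{equation}
[H,K]=m_c^2\,\Big|\frac1x\Big\rangle\Big\langle\frac1x\Big|
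-m_u^2\,\Big|\frac1{1-x}\Big\rangle\Big\langle\frac1{1-x}\Big| .
\label{HK}
\end{equation}

We use the notation (\ref{defs}) and assume $E_k>0$, so that $h$ is smooth and
positive on $[0,1]$. Put $r(x)=xh(x)$. Since $\langle k|H=M_k^2\langle k|$ and
$H|B\rangle=(M^2-\Delta/x)|B\rangle$, for an operator $Y$ we have
$\langle k|[H,Y]|B\rangle=\langle k|Y(\sigma+\Delta/x)|B\rangle$. As
$\sigma+\Delta/x=1/r$, this is equivalent to
\begin{equation}
\langle k|Y|B\rangle=\langle k|\,[H,Yr]\,|B\rangle .
\label{trick}
\end{equation}
For a function $f$ the commutator $[H,f]$ has the kernel
$-\beta^2[f(x')-f(x)]/(x'-x)^2$. Both $h$ and $r$ are fractional linear, and hence
\begin{equation}
[H,r]=-\beta^2\Delta\,hKh,\qquad [H,h]=\beta^2\sigma\,hKh .
\label{comm}
\end{equation}

Equation~(\ref{trick}) with $Y=1$ gives $O_k=-\beta^2\Delta\langle k|hKh|B\rangle$. We
apply it once more, with $Y=hKh$. By Eq.~(\ref{comm}),
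\[
[H,hKhr]=h\,[H,K]\,hr+2\beta^2\sigma\,hKhKhr-\beta^2\Delta\,hKh^2Kh .
\]
Inserting Eq.~(\ref{HK}), we obtain
\begin{equation}
O_k=\beta^2\Delta\left[m_u^2\Big\langle k\Big|\frac h{1-x}\Big\rangle
\Big\langle\frac{xh^2}{1-x}\Big|B\Big\rangle
-m_c^2\Big\langle k\Big|\frac hx\Big\rangle\langle h^2|B\rangle\right]+R_k ,
\label{ident}
\end{equation}
\begin{equation}
R_k=\beta^4\Delta\,\langle k|\,hKh\,(\Delta\,hK-2\sigma Kr)\,h\,|B\rangle .
\label{R}
\end{equation}
At $\sigma=0$ one has $R_k=\beta^4\langle k|K^2|B\rangle/\Delta^2$. Therefore
$|R_k|\le\pi^2\beta^4/\Delta^2$, as stated in Sect.~4.

In the first term of Eq.~(\ref{ident}) we separate the values of $h$ and $xh^2$ at
$x=1$, where $h=1/E_k$, and use Eq.~(\ref{par}). This gives
$(-1)^k\beta^2\Delta A_kA_B/E_k^3$. The rest is $m_u$ times convergent integrals, and
it vanishes as $m_u\to0$. For fixed $m_u$ it is of relative order $m_b\Lambda/E_k$.
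For light $c$ and $M_k\lesssim M$ the second term is smaller by $m_c/m_b$, and $R_k$ is
small by Appendix~2. This establishes Eq.~(\ref{env}).

At $m_u=0$ the second term can be simplified further. We combine
$\langle k|H|h\rangle=M_k^2\langle k|h\rangle$ with $Vh=\beta^2\sigma\,hKh|1\rangle$ and
$\Delta h/x+\sigma h=1/x$. Since $\sigma m_c^2+\Delta M_k^2=S_k$, this gives
\begin{equation}
S_k\,\Big\langle k\Big|\frac hx\Big\rangle=\frac{M_k^2A_k}{m_c}
-\beta^2\sigma^2\langle k|hKh|1\rangle .
\end{equation}
Equation~(\ref{Ok}) follows, with
\begin{equation}
R_k'=\frac{\beta^4\Delta\,\sigma^2m_c^2}{S_k}\,\langle k|hKh|1\rangle\,
\langle h^2|B\rangle .
\label{Rp}
\end{equation}

\subsection{Semiclassical estimates}

We use the known form of the highly excited states \cite{einhorn,bsw}. A state is an
oscillating wave in the interior, matched at each light end to a boundary layer of
width $\sim\Lambda^2/M_k^2$. For a wave of amplitude $\sqrt2$, the layer belonging to a
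quark of mass $m$ satisfies
\begin{equation}
m\int\frac{\varphi}{y}\,\dd y=\pi\beta,\qquad
\int\varphi\,\dd y=\frac{\pi\beta m}{M_k^2}\, ,
\label{layer}
\end{equation}
up to a common sign, where $y$ is the distance to the end (see Eq.~(22) of
Ref.~\cite{mpr}). The two layers have the relative sign $(-1)^k$.

On fast oscillations of wave number $p$ the operator $V$ acts as $\pi\beta^2|p|$. For a
light spectator the wave thus occupies $x>x_t=m_c^2/M_k^2$, with
$p=(M_k^2-m_c^2/x)/\pi\beta^2$. Its amplitude is constant and equal to
$\sqrt{2/(1-x_t)}$. The quantization condition gives
$\dd M_k^2/\dd k=\pi^2\beta^2/(1-x_t)$. The layer at $x=1$, together with
Eq.~(\ref{par}), gives the same value for $A_k^2$. This is Eq.~(\ref{wkb}).

The relative corrections to Eq.~(\ref{wkb}) are of order $\Lambda^2/M_k^2$. The
alternating sum in Sect.~4 is sensitive to their dependence on the parity of $k$. At
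this order it arises only from the contribution of the far layer to $m_c\int\varphi_k\,\dd x/x$.
By Eq.~(\ref{layer}) that contribution is $(-1)^k\pi\beta m_cm_u/M_k^2$, and it vanishes
at $m_u=0$. The $1/k$ corrections to the decay constants were studied, and checked
numerically, in Ref.~\cite{mp}.

Now let $v$ be smooth inside the interval, with at most logarithmic singularities at
the ends. The interior oscillations cancel in $\langle k|v\rangle$. What remains is a
smooth function of $k$ from the end $x=0$, plus $(-1)^k$ times a smooth function from
the end $x=1$. Each is of order $\Lambda^2/M_k^2$ times the size of $v$ in the layer. For
heavy $c$ the first is replaced by the turning point contribution $c_kv(x_t)$.

We apply this to $R_k=\beta^4\Delta\langle k|v\rangle$, with $v$ defined by Eq.~(\ref{R})
and $M_k\gtrsim M$. Near $x=0$ the first Hilbert transform is regular and the second
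gives a logarithm, so $v\sim c_B\ln x/(\Delta^2E_k)$. Near $x=1$ the height of the peak
of $\varphi_B$ enters, and $v\sim m_bc_B/(\Lambda E_k^3)$ up to logarithms. For light $c$,
again up to logarithms,
\begin{equation}
\frac{R_k}{c_B}\sim\frac{\Lambda^6}{m_b^2E_kM_k^2}
+(-1)^k\,\frac{\Lambda^5m_b^3}{E_k^3M_k^2}\, .
\end{equation}
Multiply this by $c_k\sim\Lambda^2/M_k^2$ and sum over $k>N$. The first term has about
$m_b^2/\Lambda^2$ significant contributions and gives $\Ord6$. The second alternates, and
its sum is of the order of its first term, $\Ord7$. The same estimate applied to
Eq.~(\ref{Rp}) gives $R_k'/c_B=\Ord8$, which is negligible.

The other approximations made in Sect.~4 change the smooth term, of order $m_b^{-4}$, by
a relative amount $\Ord2$. They change the square wave by a relative amount
$\Lambda/m_b$. All these errors are $\Ord6$, as claimed in Eq.~(\ref{res1}).

For heavy $c$ the turning point gives $R_k,\,R_k'\sim\beta^4c_kc_B/m_b^4$. Since
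$\sum_kc_k^2=1$, this is a smooth $\Ord4$ correction to Eq.~(\ref{full}). Finally, for
$m_b\Lambda\ll E_k\ll m_b^2$ the function $v$ near $x=1$ acquires an extra factor
$m_b^2/E_k$. The ratio $R_k/O_k$ is then of order $m_b^2\Lambda^2/E_k^2$, which is small
throughout the range where Eq.~(\ref{env}) is used.

\begin{thebibliography}{99}

\bibitem{wilson} K.~Wilson, Phys.\ Rev.\ {\bf 179} (1969) 1499.

\bibitem{vs} M.~Voloshin and M.~Shifman, Sov.\ J.\ Nucl.\ Phys.\ {\bf 41} (1985) 120.

\bibitem{qcd} F.~Moretti, U.~Nierste, P.~Reeck and M.~Steinhauser, arXiv:2604.24841;
C.-W.~Liu, arXiv:2611.20747.

\bibitem{thooft} G.~'t~Hooft, Nucl.\ Phys.\ {\bf B75} (1974) 461.

\bibitem{gl} B.~Grinstein and R.~Lebed, Phys.\ Rev.\ {\bf D57} (1998) 1366;
{\bf D59} (1999) 054022.

\bibitem{D2} I.~Bigi, M.~Shifman, N.~Uraltsev and A.~Vainshtein,
Phys.\ Rev.\ {\bf D59} (1999) 054011, hep-ph/9805241.

\bibitem{BU} I.~Bigi and N.~Uraltsev, {\it Heavy Quark Expansion and Preasymptotic
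Corrections to Decay Widths in the 't~Hooft Model}, hep-ph/9902315.

\bibitem{BU2} I.~Bigi and N.~Uraltsev, {\it Pauli Interference in the 't~Hooft Model:
Heavy Quark Expansion and Quark-Hadron Duality}, hep-ph/9903258.

\bibitem{ccg} C.~Callan, N.~Coote and D.~Gross, Phys.\ Rev.\ {\bf D13} (1976) 1649.

\bibitem{einhorn} M.~Einhorn, Phys.\ Rev.\ {\bf D14} (1976) 3451.

\bibitem{mpr} J.~Mond\'ejar, A.~Pineda and J.~Rojo, hep-ph/0605248.

\bibitem{gm} B.~Grinstein and P.~Mende, hep-ph/9401303, Eq.~(3.16).

\bibitem{good} I.~J.~Good, Proc.\ Cambridge Phil.\ Soc.\ {\bf 56} (1960) 367.

\bibitem{burk} M.~Burkardt and N.~Uraltsev, hep-ph/0005278.

\bibitem{lu} R.~Lebed and N.~Uraltsev, hep-ph/0006346.

\bibitem{umeeda} H.~Umeeda, arXiv:2111.01401.

\bibitem{grin} B.~Grinstein, hep-ph/0106205; hep-ph/0112323.

\bibitem{bsw} R.~Brower, W.~Spence and J.~Weis, Phys.\ Rev.\ {\bf D19} (1979) 3024.

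\bibitem{mp} J.~Mond\'ejar and A.~Pineda, arXiv:0803.3625.

\end{thebibliography}

\end{document}
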